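\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sJ}{\mathsf{J}}
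\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp spectral projections on Grauert tubes]{Scaling asymptotics for sharp spectral projections on Grauert tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Rabinowitz proved Heisenberg scaling asymptotics for smoothed spectral kernels on the boundary of a Grauert tube. We remove the smoothing. The sharp kernel has the Heisenberg scaling limit for all windows exactly at the points that are not periodic under the geodesic flow. At a periodic point it is described by the spectral resolution of the quantized Poincar\'e map. We also prove a two-point Weyl law for all pairs of points. Its remainder tends to zero uniformly if and only if no closed geodesic is linearly stable, and it is $O(1/\log\lambda)$, in every dimension, when there are no conjugate points. The same results hold for tempered sums of analytically continued Laplace eigenfunctions.
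\end{abstract}

\maketitle
\tableofcontents

\section{Statement of main results}

Let $X=\partial M_\tau$ be the boundary of a Grauert tube over a closed, real analytic Riemannian manifold $M$ of dimension $m=n+1\ge2$. The radius $\tau$ is fixed, and small enough for Theorem~\ref{th:poisson} below to apply. Denote by $(H,J)$ the CR structure of $X$ and by $G^t=\exp t\Xi$ the unit speed geodesic flow, transported to $X$. Then $\Xi$ is the Reeb field of a contact form $\alpha$ with kernel $H$. We orient the flow so that $d\alpha(\cdot,J\cdot)>0$ on $H$, and we give $X$ the metric $\alpha^2+\frac12d\alpha(\cdot,J\cdot)$, where $J\Xi=0$. The volume of this metric is invariant under $G^t$. The normalization absorbs the powers of $\tau$ that appear in \cite{CR1}.

Let $\Pi\colon L^2(X)\to H^2(X)$ be the Szeg\H{o} projector and put $D=\frac1i\Xi$. We consider operators on $H^2(X)$ of the form
\begin{equation}\label{eq:D}
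\cD=\Pi(D+b)\Pi+\cQ,
\end{equation}
where $b\in C^\infty(X,\R)$ and $\cQ$ is a self-adjoint Toeplitz operator of order $-1$. The operator of Chang and Rabinowitz \cite{CR1} is the case $b=0$, $\cQ=0$. The lower order terms allow us to treat $\sqrt\Delta$ at the same time. Let $e_j$ be an orthonormal basis of eigenfunctions of $\cD$, with eigenvalues $\lambda_j$, and set
\[
\Pi_{\chi,\lambda}(z,w)=\sum_j\chi(\lambda_j-\lambda)\,e_j(z)\overline{e_j(w)},\qquad
\check\chi(t)=\frac1{2\pi}\int_\R e^{ist}\chi(s)\,ds .
\]
The main theorem of \cite{CR1} concerns Schwartz functions $\chi$ with $\check\chi$ compactly supported, and the sharp projections are left aside there. Our subject is the case $\chi=\mathbf 1_I$, for which we write $\Pi_{I,\lambda}$. Throughout, $\lambda$ is large, $c\in(0,\frac1{100})$ is a constant fixed in Section~\ref{sec:tauber}, and
\[
I\ \text{ is any interval contained in }[-\lambda^c,\lambda^c].
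\]
The interval may depend on $\lambda$, and may be a single point. No constant depends on it.

\begin{Def}\label{def:coord}
Let $p\in X$ and choose a unitary frame $\mathsf e_0\colon\CC^n\to H_p$. Let $\mathsf e_t$ be its parallel transport along $G^tp$ for the Tanaka--Webster connection, and let $\exp$ be the exponential map of that connection. The \emph{Heisenberg coordinates along the orbit of $p$} are given by
\[
\kappa_p(t,u)=\exp_{G^tp}(\mathsf e_tu),\qquad (t,u)\in\R\times\CC^n .
\]
By compactness there is $r_0\in(0,1)$ such that every $\kappa_p$ embeds every box $\{|t-t_1|\le2r_0,\ |u|\le2r_0\}$.
\end{Def}

With $x=(\theta,u)$ and $y=(\varphi,v)$ in $\R\times\CC^n$, the rescaled kernel and the level one Szeg\H{o} kernel of the reduced Heisenberg group are
\begin{align*}
K_{\chi,\lambda}(x,y)&=\lambda^{-n}\,\Pi_{\chi,\lambda}\Big(\kappa_p\Big(\frac\theta\lambda,\frac u{\sqrt\lambda}\Big),\kappa_p\Big(\frac\varphi\lambda,\frac v{\sqrt\lambda}\Big)\Big),\\
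\Pi_1^{\mathbf H}(x,y)&=\pi^{-n}e^{i(\theta-\varphi)+u\cdot\bar v-|u|^2/2-|v|^2/2}.
\end{align*}
The dot product is bilinear. We write $\norm{\cdot}_{j,\rho}$ for the $C^j$ norm on $\{|x|,|y|\le\rho\}$.

Two time scales govern the remainders. Put
\[
\nu_p(t)=\norm{dG^t_p},\qquad \Lambda_p(T)=T+\max_{|t|\le T}\nu_p(t).
\]
The \emph{local Ehrenfest time} $T_\lambda(p)$ is the solution of $\Lambda_p(T)=\lambda^c$. Since $1\le\nu_p(t)\le e^{C|t|}$, we have
\begin{equation}\label{eq:Trange}
C^{-1}\log\lambda\le T_\lambda(p)\le\lambda^c .
\end{equation}
Next, $T^*_\lambda(p)$ is the largest $T\le T_\lambda(p)$ such that $\dist(G^tp,p)\ge\lambda^{-1/5}$ for $r_0\le|t|\le T$. It is at least $r_0$, and it tends to infinity if $p$ is not periodic.

\begin{Th}[Scaling asymptotics for $\Pi_{I,\lambda}$]\label{th:scaling}
For all $j$ and $\rho$ there is a constant $C_{j,\rho}$ such that, for every $p\in X$,
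\[
\Big\lVert K_{I,\lambda}-\frac{|I|}{2\pi}\,\Pi_1^{\mathbf H}\Big\rVert_{j,\rho}\le\frac{C_{j,\rho}}{T_\lambda^*(p)} .
\]
\end{Th}

Thus the Heisenberg kernel is the leading term whenever $|I|\,T^*_\lambda(p)\to\infty$. This covers growing windows at all points, and fixed or slowly shrinking windows at non-periodic points. The remainder is $O(1/\log\lambda)$ if $\dist(G^tp,p)\ge e^{-C|t|}$ for $|t|\ge r_0$. It is a negative power of $\lambda$ if $\nu_p(t)$ and $\dist(G^tp,p)^{-1}$ grow at most polynomially, as for a Diophantine direction on a flat torus.

To describe periodic points we need the quantization of the linearized flow. Write the symplectic map $S_t=\mathsf e_t^{-1}\,dG^t_p\,\mathsf e_0$ as $S_tu=\sP_tu+\sQ_t\bar u$, and define
\begin{multline}\label{eq:W}
W_t(u,v)=\frac{e^{-i\int_0^tb(G^sp)\,ds}}{\pi^n(\det\sP_t)^{1/2}}
\exp\Big(\tfrac12u\cdot\bar\sQ_t\sP_t^{-1}u+\bar v\cdot\sP_t^{-1}u\\
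-\tfrac12\bar v\cdot\sP_t^{-1}\sQ_t\bar v-\tfrac12|u|^2-\tfrac12|v|^2\Big),
\end{multline}
with the square root continuous in $t$ and equal to $1$ at $t=0$. Up to a factor of modulus one, this is the kernel of the metaplectic operator of $S_t$ \cite[Chapter~4]{Fol}. It defines a unitary operator on the Fock space
\[
\mathcal F=\{f(u)e^{-|u|^2/2}\in L^2(\CC^n): f\text{ entire}\}.
\]

Suppose that $p$ has primitive period $L$. Then $\mathsf e_L=\mathsf e_0\sU$ with $\sU$ unitary, and the linear Poincar\'e map is $S=\sU S_L$. Let $\cM$ be the unitary operator on $\mathcal F$ with kernel $W_L(\sU^{-1}u,v)$. We call the closed geodesic \emph{stable} if the powers of $S$ are bounded, that is, if $S$ is diagonalizable over $\CC$ with spectrum on the unit circle. For $|\omega|=1$ put
\[
N_{\chi,\lambda}(\omega)=\sum_{\mu\in\R:\ e^{-i\mu L}=\omega}\chi(\mu-\lambda).
\]
For $\chi=\mathbf 1_I$ this is a step function, so $N_{I,\lambda}(\cM)$ is a finite sum of spectral projections of $\cM$.

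\begin{Th}[Scaling asymptotics at a periodic point]\label{th:periodic}
Fix a point $p$ of primitive period $L$, and define $r_{I,\lambda}$ by
\[
K_{I,\lambda}(x,y)=\frac{e^{i(\theta-\varphi)}}{L}\,N_{I,\lambda}(\cM)(u,v)+r_{I,\lambda}(x,y).
\]
The following hold for all $j$ and $\rho$.
\begin{itemize}
\item[(i)] If $S$ has an eigenvalue off the unit circle, then $\norm{r_{I,\lambda}}_{j,\rho}=O(1/\log\lambda)$.
\item[(ii)] If the spectrum of $S$ lies on the unit circle and $S$ is not diagonalizable, then $\norm{r_{I,\lambda}}_{j,\rho}=O(\lambda^{-c/(4n)})$.
\item[(iii)] In all cases $\int_\lambda^{\lambda+1}\norm{r_{I,\mu}}_{j,\rho}\,d\mu=O(1/T_\lambda(p))$. In the stable case this is $O(\lambda^{-c})$.
\end{itemize}
\end{Th}

The smoothed kernel has a complete expansion in powers of $\lambda^{-1/2}$ \cite{CR1}. The next corollary shows that the sharp kernel has none in general.

\begin{Cor}\label{cor:optimal}
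\begin{itemize}
\item[(i)] The convergence $K_{I,\lambda}\to\frac{|I|}{2\pi}\Pi_1^{\mathbf H}$ holds for every fixed $I$ if and only if $p$ is not periodic. If $p$ has primitive period $L$ and $|I|\notin\frac{2\pi}L\Z$, then $K_{I,\lambda}(0,0)$ has no limit.
\item[(ii)] Suppose that periodic and non-periodic points are both dense, as they are for flat tori and hyperbolic manifolds. For every positive function $\eps(\lambda)\to0$ there is a non-periodic $p$ at which
\[
\sup_{I\subset[0,1]}\Big|K_{I,\lambda}(0,0)-\frac{|I|}{2\pi}\Pi_1^{\mathbf H}(0,0)\Big|\ne O(\eps(\lambda)).
\]
\end{itemize}
\end{Cor}

A formula that is uniform in the base point must therefore record the near returns of the flow. Define the set of \emph{passages} of the orbit of $w$ by the point $z$ as
\[
\cC_\lambda(z,w)=\{(t,u):\ \kappa_w(t,u)=z,\ |u|\le\lambda^{-1/4}\}.
\]
The times of distinct passages differ by more than $2r_0$. Fix an even $\beta\in C_c^\infty((-1,1))$ equal to $1$ near $0$.

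\begin{Th}[Two-point Weyl law]\label{th:global}
For $z,w\in X$, let $T=T_\lambda(w)$, form $W_t$ along the orbit of $w$, and define $R_{I,\lambda}$ by
\[
\lambda^{-n}\Pi_{I,\lambda}(z,w)=\sum_{(t,u)\in\cC_\lambda(z,w)}\beta\Big(\frac tT\Big)\Big(\frac1{2\pi}\int_{\lambda+I}e^{i\mu t}\,d\mu\Big)W_t(\sqrt\lambda\,u,0)+R_{I,\lambda}(z,w).
\]
Let $R(\lambda)$ be the supremum of $|R_{I,\lambda}(z,w)|$ over all $I$ and all pairs with $T_\lambda(z)\le T_\lambda(w)$.
\begin{itemize}
\item[(i)] $R(\lambda)\to0$ if and only if $M$ has no stable closed geodesic.
\item[(ii)] If $M$ has no conjugate points, then $R(\lambda)=O(1/\log\lambda)$.
\item[(iii)] For every metric, $\int_\lambda^{\lambda+1}|R_{I,\mu}(z,w)|\,d\mu\le C/T_\lambda(w)=O(1/\log\lambda)$, uniformly in $z,w\in X$.
\end{itemize}
\end{Th}

Since the kernel is Hermitian, the condition $T_\lambda(z)\le T_\lambda(w)$ only decides which of the two points is called $w$.

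We turn to the Laplacian. Let $\phi_j$ be an orthonormal basis of eigenfunctions of $\sqrt\Delta$ on $M$, with eigenvalues $\lambda_j$ and analytic continuations $\phi_j^\CC$. The sharp tempered kernel is
\[
P_{I,\lambda}(z,w)=\sum_{\lambda_j\in\lambda+I}e^{-2\tau\lambda_j}\phi_j^\CC(z)\overline{\phi_j^\CC(w)} .
\]

\begin{Th}[Asymptotics for $P_{I,\lambda}$]\label{th:tempered}
There are an operator $\cD$ of the form \eqref{eq:D}, unitarily equivalent to $\sqrt\Delta$, and a positive function $a\in C^\infty(X)$ such that
\[
\lambda^{-n/2}P_{I,\lambda}(z,w)=a(z)a(w)\,\lambda^{-n}\Pi_{I,\lambda}(z,w)+O(\lambda^{-1/25}).
\]
This holds uniformly on $X\times X$ and, after rescaling about any point, in every norm $\norm{\cdot}_{j,\rho}$. Consequently all of the preceding statements hold with $\lambda^{-n}\Pi_{I,\lambda}(z,w)$ replaced by $\lambda^{-n/2}P_{I,\lambda}(z,w)/(a(z)a(w))$.
\end{Th}

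The Husimi density $\mathcal H_j=|\phi_j^\CC|^2/\norm{\phi_j^\CC}_{L^2(X)}^2$ is always $O(\lambda_j^n)$ \cite{Zel}. On the diagonal our estimates give the following.

\begin{Cor}\label{cor:husimi}
\begin{itemize}
\item[(i)] One has $\sup_p\Pi_{[-\delta,\delta],\lambda}(p,p)=o(\lambda^n)$ for every $\delta=\delta(\lambda)\to0$ if and only if $M$ has no stable closed geodesic.
\item[(ii)] If $j_k\to\infty$ and $\inf_k\lambda_{j_k}^{-n}\mathcal H_{j_k}(p_k)>0$, then every limit point of $(p_k)$ lies on a stable closed geodesic.
\item[(iii)] If $M$ has no conjugate points, then $\sup_X\mathcal H_j=O(\lambda_j^n/\log\lambda_j)$.
\end{itemize}
\end{Cor}

\begin{Rem}
We do not decide whether a stable closed geodesic forces individual eigenfunctions to attain the bound $\lambda_j^n$, a question raised in \cite[Remark~0.8]{Zel}. Nor do we claim that $1/\log\lambda$ is optimal in Theorem~\ref{th:global}(ii). It matches the gain known for the Weyl law on $M$ under the same hypothesis.
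\end{Rem}

\subsection{Comparison to earlier results on Grauert tubes}

The expansion of \cite{CR1} was extended to a neighborhood of the graph of the flow by Chang and Rabinowitz \cite{CR2}. Paoletti \cite{Pao} and Gallivanone and Paoletti \cite{GP} determined the leading terms and enlarged the range of the rescaled variables to $O(\lambda^\eps)$, $\eps<1/6$. The metaplectic kernel appears in \cite{CR2,GP}. These works keep a fixed smoothing function, so they involve the flow only for bounded times.

The closest result on sharp cutoffs is Zelditch's two-term Weyl law for the tempered kernel on the diagonal \cite[Theorem~0.4]{Zel}. At a given point it expresses the second term through the vacuum spectral measure of the quantized Poincar\'e map, with a remainder $o(1)$ in our normalization. The qualitative diagonal forms of Theorems~\ref{th:scaling} and~\ref{th:periodic} are therefore due to him. So is the link between maximal growth at a point and ellipticity of its orbit, obtained there for semisimple Poincar\'e maps. We add the off-diagonal asymptotics with all derivatives, the rates, and a formula that is uniform over all pairs of points. Corollary~\ref{cor:husimi}(ii) allows moving points and arbitrary Poincar\'e maps.

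\subsection{Related results in other settings}

On $M$ itself, the analogue of Theorem~\ref{th:scaling} is the Bessel scaling limit of Canzani and Hanin \cite{CH1,CH2}. The analogue of Theorem~\ref{th:global}(ii) is Keeler's two-point law \cite{Kee}, which follows B\'erard \cite{Ber} and Bonthonneau \cite{Bon}. Oscillating second terms go back to Safarov; see \cite{SV}. Their phase space versions were studied by Paul and Uribe \cite{PU} and, for line bundles, by Zelditch and Zhou \cite{ZZ}.

Corollary~\ref{cor:husimi} is related to Kakeya--Nikodym estimates. Blair and Sogge \cite{BlS} proved logarithmic gains for these in nonpositive curvature, and Zhang \cite{Zha} recently obtained sharp $L^q(M)$ bounds for windows of length $1/\log\lambda$ in the absence of conjugate points. Blair \cite{Bla} studies microlocal Kakeya--Nikodym norms by phase space methods. We have not compared our diagonal upper bounds with his, and there may be overlap.

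Our construction adapts Gaussian beams \cite{Ral} to the Hardy space. Controlling the error by the linearized flow along a single orbit is an idea from the propagation of coherent states \cite{CoR}, and Ehrenfest times that depend on the orbit are used in \cite{Riv}. That dependence is what gives a full power of $\log\lambda$ in Theorem~\ref{th:global}(ii). A nearly periodic beam that spreads slowly contributes many large terms, but it can be followed for much longer than $\log\lambda$.

\section{Analysis on the boundary of a Grauert tube}

We write $\norm{\cdot}_s$ for the Sobolev norms on $X$ and $\norm{\cdot}$ for the $L^2$ norm, and we put $\ang s=(1+|s|^2)^{1/2}$. Exponents denoted $N$ depend only on the dimension and on the number of derivatives under consideration. They may increase from line to line.

\subsection{The Szeg\H{o} projector and Toeplitz operators}

Since $X$ bounds a strictly pseudoconvex domain in a Stein manifold, the operator $\Box_b=\bar\partial_b^*\bar\partial_b$ on functions has closed range \cite{Koh}. Let $\mathcal N$ be its partial inverse.

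\begin{Th}[\cite{BS,BeG,Hsi}]
The operators $\Pi$ and $\mathcal N$ are pseudodifferential of type $(\frac12,\frac12)$ and of orders $0$ and $-1$. In particular $\Pi$ preserves every Sobolev space and $\mathcal N$ gains one derivative.
\end{Th}

Integration by parts gives $\norm{\bar\partial_bf}_{s+1/2}\le C(\norm{\Box_bf}_s+\norm f_{s+1})$. Hence $\bar\partial_b\mathcal N$ and its adjoint gain half a derivative. As $1-\Pi=\mathcal N\bar\partial_b^*\bar\partial_b$, we get
\begin{equation}\label{eq:kohn}
\norm{(1-\Pi)f}_s\le C_s\norm{\bar\partial_bf}_{s-1/2},\qquad s\in\R .
\end{equation}

We use the following facts from \cite{BG}. A Toeplitz operator of order $k$ is an operator $\Pi Q\Pi$ with $Q$ classical pseudodifferential of order $k$. Its symbol is the restriction of the principal symbol of $Q$ to the cone $\Sigma=\{r\alpha_z:r>0\}$. These operators form an algebra in which symbols multiply, and an operator whose symbol vanishes has order $k-1$. The operator $\cD$ has symbol $r>0$. Its spectrum is therefore discrete and bounded below, its eigenfunctions are smooth, and
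\begin{equation}\label{eq:elliptic}
\norm h_s\asymp\norm{\ang\cD^sh}\qquad\text{for smooth CR functions }h .
\end{equation}

\subsection{The Poisson wave operator}

Define $U\colon L^2(M)\to H^2(X)$ by $U\phi_j=e^{-\tau\lambda_j}\phi_j^\CC|_X$.

\begin{Th}[\cite{BdM,BG,GS,Leb}; see also \cite{Zel}]\label{th:poisson}
For small $\tau$, the operator $U$ is injective with dense range, and $U^*U$ is a positive elliptic classical pseudodifferential operator of order $-n/2$. The unitary operator $V=U(U^*U)^{-1/2}$ conjugates classical pseudodifferential operators on $M$ to Toeplitz operators of the same order. Their symbols correspond under a homogeneous symplectic map $T^*M\setminus0\to\Sigma$ that takes $|\xi|$ to $r$.
\end{Th}

It follows that $V\sqrt\Delta\,V^*-\Pi D\Pi$ is a self-adjoint Toeplitz operator of order zero. If $b$ is its symbol, then $V\sqrt\Delta\,V^*$ has the form \eqref{eq:D}. Moreover $U=\cA V$, where $\cA=V(U^*U)^{1/2}V^*$ is a Toeplitz operator with symbol $a(z)r^{-n/4}$ and $a>0$. These are the operator and the function in Theorem~\ref{th:tempered}.

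\subsection{Estimates for CR functions of frequency \texorpdfstring{$\lambda$}{lambda}}

Fix finitely many vector fields $\bar Z$ that span $H^{0,1}$ at every point. The letter $Y$ denotes one of these fields or its conjugate. We write $\norm{Y^kf}_s$ for the sum of the norms of $Y_1\cdots Y_jf$ over all words of length $0\le j\le k$, and we also sum over $\bar Z$ when it appears inside a norm. Set
\[
[f]_k=\sum_{j\le k}\lambda^{-j/2}\big(\norm{Y^jf}+\norm{Y^j(D-\lambda)f}\big).
\]
The flow preserves $H$, so $[D,Y]$ is a combination of the fields $Y$. In particular $[\lambda^{-1/2}Yf]_k\le C[f]_{k+1}$.

\begin{Lemma}\label{lem:CR}
For smooth CR functions $h$ we have $\norm{(1-\Pi)Dh}_s\le C_s\norm h_s$ and
\[
[h]_k\le C\sum_{j\le k}\lambda^{-j/2}\big(\norm h_{j/2}+\norm{(\cD-\lambda)h}_{j/2}\big)\le C\norm{\ang{\cD-\lambda}^{k/2+1}h}.
\]
\end{Lemma}

\begin{proof}
The operator $Z^*Z-\bar Z^*\bar Z$ has order one. Therefore
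\[
\norm{Yf}_s\le C(\norm{\bar Zf}_s+\norm f_{s+1/2})
\]
for $s=0$, and then for all $s$ by commuting with an elliptic operator of order $s$. The commutator of $\bar Z$ with a word of length $k-1$ is a sum of first order operators applied to words of length at most $k-2$. Thus
\[
\norm{Y^kf}_s\le C\big(\norm{Y^{k-1}\bar Zf}_s+\norm{Y^{k-1}f}_{s+1/2}+\norm{Y^{k-2}f}_{s+1}\big)
\]
for $k\ge2$, and induction gives
\begin{equation}\label{eq:words}
\norm{Y^kf}_s\le C\Big(\norm f_{s+k/2}+\sum_{j<k}\norm{Y^j\bar Zf}_{s+(k-1-j)/2}\Big).
\end{equation}
For $f=h$ this reads $\norm{Y^kh}_s\le C\norm h_{s+k/2}$. Since $\bar ZDh=[\bar Z,D]h$ is a combination of the $Yh$, the first assertion follows from \eqref{eq:kohn}. Now apply \eqref{eq:words} to
\[
f=(D-\lambda)h=(\cD-\lambda)h-\Pi bh-\cQ h+(1-\Pi)Dh,
\]
which satisfies $\bar Zf=[\bar Z,D]h$. We obtain $\norm{Y^jf}\le C(\norm{(\cD-\lambda)h}_{j/2}+\norm h_{j/2})$, and this proves the first bound for $[h]_k$. The second follows from \eqref{eq:elliptic} and $\ang\mu\le2\lambda\ang{\mu-\lambda}$.
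\end{proof}

\section{Heisenberg coordinates along a geodesic}

Near $(0,0)$, the map $\kappa_p$ plays the role of the Folland--Stein coordinates \cite{FS} used in \cite{CR1}. Translating $t$ amounts to changing the initial point and frame, and the unitary frame bundle is compact. The estimates of this section are therefore uniform in $p$ and $t$.

\subsection{Taylor expansions along the orbit}

Let $\bar Z_j$ be the $H^{0,1}$ component of the coordinate field $\partial_{\bar u_j}$, and let $Z_j$ be its conjugate. We write $\nabla_u$ for derivatives in $u$ and $\bar u$.

\begin{Lemma}\label{lem:taylor}
There are complex symmetric matrices $\Theta_t$, bounded together with their derivatives, such that $\dot S_tS_t^{-1}u=\Theta_t\bar u$ and
\begin{align*}
\alpha&=(1+O(|u|^2))\,dt+\Imp(\bar u\cdot du)+O(|u|^2)(du,d\bar u),\\
\bar Z_j&=\partial_{\bar u_j}-\tfrac i2u_j\partial_t+O(|u|)\nabla_u+O(|u|^2)\partial_t,\\
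\Xi&=\partial_t+\Theta_t\bar u\cdot\partial_u+\bar\Theta_tu\cdot\partial_{\bar u}+O(|u|^2)\nabla_u+O(|u|^3)\partial_t .
\end{align*}
The volume element is $(1+O(|u|))\,dt\,du$, with $du$ the Lebesgue measure on $\CC^n$.
\end{Lemma}

\begin{proof}
The Tanaka--Webster connection makes $\alpha$, $\Xi$, $J$ and the metric parallel, and its torsion $\mathrm{Tor}(\Xi,\cdot)$ is an endomorphism of $H$ that anticommutes with $J$ \cite[Chapter~1]{DT}. A flow invariant field $\xi$ along the orbit satisfies $\nabla_\Xi\xi=\mathrm{Tor}(\Xi,\xi)$. So $\dot S_tS_t^{-1}$ is the matrix of this endomorphism. It is antilinear and infinitesimally symplectic, which means that it has the form $u\mapsto\Theta_t\bar u$ with $\Theta_t$ symmetric. It is also the linear part of the $u$-component of $\Xi$.

Along $u=0$ we have $\alpha=dt$ and $d\alpha=d\Imp(\bar u\cdot du)$, and the coordinate frame is orthonormal. Hence the coefficient of $dt$ in $\alpha$ is $1+q_t(u)+O(|u|^3)$ with $q_t$ quadratic. The rest of $\alpha$ agrees to first order with $\Imp(\bar u\cdot du)$ plus the $u$-differential of a quadratic form. That form vanishes, because the rays $s\mapsto\kappa_p(t,su)$ are tangent to $H$. This gives the expansions of $\alpha$ and of the volume. The expansion of $\bar Z_j$ follows from $\alpha(\bar Z_j)=0$.

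Finally, evaluate $d\alpha(\Xi,\cdot)=0$ on the radial vector. The quadratic terms give $q_t(u)=-\Imp(\bar u\cdot\Theta_t\bar u)$. The equation $\alpha(\Xi)=1$ then shows that the coefficient of $\partial_t$ in $\Xi$ is $1+O(|u|^3)$.
\end{proof}

The \emph{profile} of a function $f$ on $X$ is
\[
\tilde f(t,u)=\lambda^{-n/2}e^{-i\lambda t}f\big(\kappa_p(t,u/\sqrt\lambda)\big),\qquad |u|\le2r_0\sqrt\lambda .
\]
Let $\cE$ stand for any first order differential operator in $(t,u)$ whose coefficients, with all their derivatives, are $O(\ang u^3)$ uniformly in $\lambda$. By Lemma~\ref{lem:taylor}, the operators $\lambda^{-1/2}\bar Z_j$, $\lambda^{-1/2}Z_j$ and $D+b-\lambda$ act on profiles as
\begin{equation}\label{eq:models}
\sZ_j^-+\lambda^{-1/2}\cE,\qquad \sZ_j^++\lambda^{-1/2}\cE,\qquad \mathsf L+\lambda^{-1/2}\cE,
\end{equation}
respectively, where
\begin{gather*}
\sZ_j^-=\partial_{\bar u_j}+\tfrac12u_j,\qquad\sZ_j^+=\partial_{u_j}-\tfrac12\bar u_j,\\
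\mathsf L=\tfrac1i\big(\partial_t+\Theta_t\bar u\cdot\partial_u+\bar\Theta_tu\cdot\partial_{\bar u}\big)+b(G^tp).
\end{gather*}

\begin{Lemma}\label{lem:embed}
There are $k_0$ and $N$ such that, for $f\in C^\infty(X)$ and $i,j\in\{0,1\}$,
\begin{gather}
\int_{|t|\le r_0}\ \sup_{|u|\le r_0\sqrt\lambda}\ang u^{-2N}|\nabla_u^j\partial_t^i\tilde f(t,u)|^2\,dt\le C[f]_{k_0}^2,\label{eq:embed1}\\
\sup_X|f|\le C\lambda^{n/2}\norm f^{1/4}[f]_{k_0}^{3/4}.\label{eq:embed2}
\end{gather}
Consequently, for all $\mu\in\R$, all $z\in X$ and every word of length $k$,
\begin{equation}\label{eq:unit}
\sum_{|\lambda_j-\mu|\le1}|Y_1\cdots Y_ke_j(z)|^2\le C_k\ang\mu^{n+k}.
\end{equation}
\end{Lemma}

\begin{proof}
In the unscaled coordinates, Lemma~\ref{lem:taylor} gives
\[
\nabla_u=O(1)Y+O(|u|)\Xi,\qquad\partial_t=\Xi+O(|u|)Y+O(|u|^2)\Xi .
\]
Since $\alpha$ is a contact form, $\Xi$ is a combination of words of length at most two. So for $i\le1$ and any $j$, the function $\nabla_u^j\partial_t^i\tilde f$ is a combination of the profiles of
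\[
\lambda^{-l/2}Y_1\cdots Y_lf\quad\text{and}\quad\lambda^{-l/2}Y_1\cdots Y_l(D-\lambda)f,\qquad l\le2j+2,
\]
with coefficients $O(\ang u^N)$. The $L^2$ norm of $\ang u^{-N}\nabla_u^j\partial_t^i\tilde f$ over $|t|\le r_0$ is thus at most $C[f]_{2j+2}$. Sobolev's inequality on unit balls in $u$ gives \eqref{eq:embed1}.

Let $B$ be the unit ball of $\CC^n$. Sobolev's inequality in $t$ bounds the $L^2(B)$ norm of $\tilde f(0,\cdot)$ by $C\norm f^{1/2}[f]_{k_0}^{1/2}$. It bounds the Sobolev norm of order $2n+2$ on $B$ by $C[f]_{k_0}$. The value $|\tilde f(0,0)|$ is at most a constant times the geometric mean of these two norms. As $p$ is arbitrary, \eqref{eq:embed2} follows.

Let $\mu$ be large and let $h$ lie in the span of the $e_j$ with $|\lambda_j-\mu|\le1$. Lemma~\ref{lem:CR} and \eqref{eq:embed2}, with $\lambda=\mu$, give $|Y_1\cdots Y_kh(z)|\le C\mu^{(n+k)/2}\norm h$. By duality this is \eqref{eq:unit}. The remaining values of $\mu$ involve only finitely many eigenfunctions.
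\end{proof}

\subsection{The metaplectic kernel}

\begin{Lemma}\label{lem:W}
As a function of $(t,u)$, the kernel \eqref{eq:W} satisfies
\begin{equation}\label{eq:transport}
\sZ_j^-W=0,\qquad \mathsf LW=\tfrac i2\,\sZ^+\cdot\Theta_t\sZ^+W .
\end{equation}
For $|v|\le\rho$, every derivative $\partial^\gamma$ in $(t,u,v)$ obeys
\begin{equation}\label{eq:Wbound}
|\partial^\gamma W_t(u,v)|\le C_{\gamma,\rho}\,\nu_p(t)^{-1/2}\ang u^{2|\gamma|}\exp\Big(-\frac{|u|^2}{8\nu_p(t)^2}\Big).
\end{equation}
\end{Lemma}

\begin{proof}
We drop the subscript $t$. Since $S$ is symplectic, we have
\[
\sP^*\sP-\sQ^{\mathsf T}\bar\sQ=1=\sP\sP^*-\sQ\sQ^*,
\]
and $\Gamma=\bar\sQ\sP^{-1}$ is symmetric \cite[Section~4.1]{Fol}. In particular $\sP^{-1}$, $\Gamma$ and $\sP^{-1}\sQ$ have norm at most one. From $\dot\sP=\Theta\bar\sQ$ and $\dot\sQ=\Theta\bar\sP$ we find
\begin{equation}\label{eq:ode}
\begin{aligned}
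\partial_t\Gamma&=\bar\Theta-\Gamma\Theta\Gamma,&\partial_t\sP^{-1}&=-\sP^{-1}\Theta\Gamma,\\
\partial_t(\sP^{-1}\sQ)&=\sP^{-1}\Theta(\sP^{-1})^{\mathsf T},\qquad&\partial_t\log\det\sP&=\tr(\Theta\Gamma).
\end{aligned}
\end{equation}
Write $W=fe^{-|u|^2/2}$. The function $f$ is holomorphic in $u$, which is the first equation in \eqref{eq:transport}. Substituting \eqref{eq:ode} shows that
\begin{equation}\label{eq:schrodinger}
\partial_tf=\tfrac12\big(u\cdot\bar\Theta u-\partial_u\cdot\Theta\partial_u\big)f-ib(G^tp)f .
\end{equation}
It follows that
\[
e^{|u|^2/2}\,i\mathsf LW=\big(-\tfrac12\partial_u\cdot\Theta\partial_u+\Theta\bar u\cdot\partial_u-\tfrac12\bar u\cdot\Theta\bar u\big)f=-\tfrac12(\partial_u-\bar u)\cdot\Theta(\partial_u-\bar u)f,
\]
which is the second equation.

We have $\norm\sP\le\nu_p(t)\le2\norm\sP$. All singular values of $\sP$ are at least one, so $|\det\sP|\ge\nu_p(t)/2$. With $\xi=\sP^{-1}u$ we have $|u|^2-|\Gamma u|^2=|\xi|^2$. The real part of the exponent in \eqref{eq:W} is therefore at most $-\frac14|\xi|^2+\rho|\xi|\le-\frac18|\xi|^2+2\rho^2$. This proves \eqref{eq:Wbound} for $\gamma=0$. By \eqref{eq:ode}, the coefficients of the exponent have bounded derivatives of all orders, as does $\partial_t\log\det\sP$. The general case follows.
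\end{proof}

\subsection{Gaussian beams in the Hardy space}

Fix $\zeta\in C_c^\infty(\{|u|<r_0\})$ equal to $1$ near $0$, and put $\zeta_\lambda(u)=\zeta(u/\sqrt\lambda)$. For $F(t,u)$ compactly supported in $\{|u|<r_0\sqrt\lambda\}$, define a function on $X$ by
\[
\cI F(z)=\lambda^{n/2}\sum_{\kappa_p(t,u)=z}e^{i\lambda t}F(t,\sqrt\lambda\,u).
\]
Fix $y=(\varphi,v)$ with $|y|\le\rho$. The \emph{beam} with envelope $g\in C_c^\infty(\R)$ is
\[
\cB g=\cI\big(g(t)\zeta_\lambda(u)W_t(u,v)\big).
\]

\begin{Lemma}\label{lem:beam}
Let $\supp g\subset[-T-1,T+1]$ and $\Lambda=\Lambda_p(T)$. Then $\norm{\cB g}\le C\Lambda^N\norm g_{C^0}$ and $[\cB g]_{k_0}\le C\Lambda^N\norm g_{C^N}$. Moreover
\begin{equation}\label{eq:beam}
\norm{(1-\Pi)\cB g}+\big\lVert(\cD-\lambda)\Pi\cB g-\Pi\cB(\tfrac1ig')\big\rVert\le C\lambda^{-1/2}\Lambda^N\norm g_{C^2}.
\end{equation}
\end{Lemma}

\begin{proof}
A partition of unity splits $g$ into $O(\Lambda)$ pieces supported in intervals of length $r_0$. By linearity we may assume that $g$ is one such piece. Then $f=\cB g$ is supported in a single coordinate box, where its profile is $g\zeta_\lambda W$. By \eqref{eq:Wbound}, every polynomially weighted $L^2$ norm of every derivative of $W$ on this box is $O(\Lambda^N)$. Together with \eqref{eq:models}, this gives the first two bounds.

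Let $\delta$ denote the right side of \eqref{eq:beam}. For $F$ supported in the box, one integration by parts in $t$ against a test function gives the case $s=1$ of
\begin{equation}\label{eq:negative}
\norm{\cI F}_{-s}\le C\lambda^{-s}\big(\norm F_{L^2}+\norm{\partial_tF}_{L^2}\big),\qquad0\le s\le1 .
\end{equation}
The other cases follow by interpolation. The commutators of $\zeta_\lambda$ with $\sZ_j^\pm$ and $\mathsf L$ have the form $\lambda^{-1/2}\cE$. Hence \eqref{eq:models} and \eqref{eq:transport} give $\bar Z_jf=\cI(\cE(gW))$. By \eqref{eq:kohn} and \eqref{eq:negative}, $\norm{(1-\Pi)f}=O(\delta)$.

Next, write
\[
(\cD-\lambda)\Pi f=\Pi(D+b-\lambda)f-\Pi(D+b)(1-\Pi)f+\cQ\Pi f .
\]
The operator $\Pi D(1-\Pi)$ is bounded on $L^2$, being the adjoint of the operator $(1-\Pi)D\Pi$ of Lemma~\ref{lem:CR}. So the second term is $O(\norm{(1-\Pi)f})=O(\delta)$. The third is $O(\norm f_{-1})=O(\delta)$. For the first term, \eqref{eq:models} and \eqref{eq:transport} give
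\[
(D+b-\lambda)f=\cB(\tfrac1ig')+\lambda^{-1/2}\sum_jZ_j\cI F_j+O_{L^2}(\delta),\qquad F_j=\tfrac i2g\zeta_\lambda(\Theta_t\sZ^+W)_j .
\]
The adjoint of $Z_j$ is $-\bar Z_j$ plus a bounded function, and $\bar Z_j$ annihilates CR functions. Thus $\norm{\Pi Z_j\cI F_j}\le C\norm{\cI F_j}$, and \eqref{eq:beam} follows.
\end{proof}

We next show that a very short beam evaluates CR functions at a point. Fix $g_1\in C_c^\infty((-1,1))$ with $g_1\ge0$ and $\int g_1=1$. Put
\[
\eps=\lambda^{-1/7},\qquad g_\eps(t)=\eps^{-1}g_1(t/\eps),\qquad w=\kappa_p(\varphi/\lambda,v/\sqrt\lambda).
\]

\begin{Lemma}\label{lem:evaluate}
For smooth CR functions $h$,
\[
\big|\lambda^{-n/2}h(w)-e^{i\varphi}\ang{h,\cB g_\eps}\big|\le C\lambda^{-1/14}[h]_{k_0}.
\]
\end{Lemma}

\begin{proof}
We first claim that, for $F\in C_c^\infty(\CC^n)$,
\begin{equation}\label{eq:reproduce}
\Big|\int W_0(v,u)F(u)\,du-F(v)\Big|\le C\sup_u\ang u^{-N}|\sZ^-F(u)| .
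\end{equation}
Set $f(\xi)=F(v+\xi)e^{|\xi|^2/2+i\Imp(v\cdot\bar\xi)}$, so that $|\bar\partial f(\xi)|=|\sZ^-F(v+\xi)|e^{|\xi|^2/2}$. The difference in \eqref{eq:reproduce} equals
\[
\pi^{-n}\int(f(\xi)-f(0))e^{-|\xi|^2}d\xi=2\pi^{-n}\int_0^1\!\!\int\bar\xi\cdot(\bar\partial f)(s\xi)\,e^{-|\xi|^2}\,d\xi\,ds .
\]
Here we used that $\xi\cdot\partial f-\bar\xi\cdot\bar\partial f$ has mean zero on spheres. The claim follows.

Normalize $[h]_{k_0}=1$. By \eqref{eq:embed1}, for $|t|,|t'|\le r_0$ and $|u|\le r_0\sqrt\lambda$,
\begin{equation}\label{eq:holder}
|\tilde h(t,u)|\le C\ang u^N,\qquad|\tilde h(t,u)-\tilde h(t',u)|\le C|t-t'|^{1/2}\ang u^N .
\end{equation}
Using \eqref{eq:Wbound} to replace $W_t$ by $W_0$, and replacing the volume density by $1$, we obtain
\[
\ang{h,\cB g_\eps}=\int g_\eps(t)\int W_0(v,u)\,\zeta_\lambda(u)\tilde h(t,u)\,du\,dt+O(\eps).
\]
Since $h$ is CR, \eqref{eq:models} gives $\sZ_j^-(\zeta_\lambda\tilde h)=\lambda^{-1/2}\cE\tilde h$. By \eqref{eq:reproduce} and \eqref{eq:embed1}, the inner integral differs from $\tilde h(t,v)$ by $O(\lambda^{-1/2})$ in $L^2(dt)$. This contributes $O((\lambda\eps)^{-1/2})$ to the double integral. By \eqref{eq:holder}, $\int g_\eps(t)\tilde h(t,v)\,dt=\tilde h(\varphi/\lambda,v)+O(\eps^{1/2})$. Finally $\tilde h(\varphi/\lambda,v)=\lambda^{-n/2}e^{-i\varphi}h(w)$.
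\end{proof}

\section{Proof of main results}

The argument has three steps. We first show that the smoothed kernel is a Gaussian beam up to the local Ehrenfest time. Positivity then bounds the cost of removing the smoothing by a sum over the near returns of the orbit. The last step estimates this sum.

\subsection{The smoothed kernel for long times}

\begin{Prop}\label{prop:long}
There is $N$, depending only on $m$, with the following property. Let $p\in X$, $T\ge r_0$ and $\Lambda=\Lambda_p(T)\le\lambda^{1/10}$. Let $\chi$ be a Schwartz function with $\supp\check\chi\subset[-T,T]$. Then, uniformly in $p$, in $z\in X$ and in $|(\varphi,v)|\le\rho$,
\begin{multline*}
\lambda^{-n}\Pi_{\chi,\lambda}\Big(z,\kappa_p\Big(\frac\varphi\lambda,\frac v{\sqrt\lambda}\Big)\Big)
=e^{-i\varphi}\sum_{(t,u)\in\cC_\lambda(z,p)}\check\chi(t)e^{i\lambda t}W_t(\sqrt\lambda\,u,v)\\
+O\big(\lambda^{-1/56}\Lambda^N\norm{\check\chi}_{C^N}\big).
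\end{multline*}
\end{Prop}

\begin{proof}
Put $g=\check\chi$, and write $\cO(\delta)$ for a quantity bounded by $C\delta\Lambda^N\norm g_{C^N}$. Let $w$ and $g_\eps$ be as in Lemma~\ref{lem:evaluate}, and set $h_w=\lambda^{-n/2}\Pi_{\chi,\lambda}(\cdot,w)$. For $f\in H^2(X)$ we have
\[
\ang{f,h_w}=\lambda^{-n/2}\big(\bar\chi(\cD-\lambda)f\big)(w).
\]
Since $|\chi(s)|\le C_kT\norm g_{C^k}\ang s^{-k}$, Lemma~\ref{lem:CR} gives $[\bar\chi(\cD-\lambda)f]_{k_0}=\cO(\norm f)$. Lemma~\ref{lem:evaluate} and duality therefore yield
\begin{equation}\label{eq:step1}
\norm{h_w-e^{-i\varphi}\chi(\cD-\lambda)\Pi\cB g_\eps}=\cO(\lambda^{-1/14}).
\end{equation}

For $|s|\le T$, the $s$-derivative of $e^{is(\cD-\lambda)}\Pi\cB(g_\eps(\cdot-s))$ has norm at most $C\lambda^{-1/2}\eps^{-3}\Lambda^N=C\lambda^{-1/14}\Lambda^N$, by \eqref{eq:beam}. Hence
\[
\norm{e^{-is(\cD-\lambda)}\Pi\cB g_\eps-\Pi\cB(g_\eps(\cdot-s))}\le C\lambda^{-1/14}\Lambda^N .
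\]
We integrate against $g(s)\,ds$ and use $\chi(\cD-\lambda)=\int g(s)e^{-is(\cD-\lambda)}ds$. This replaces $\chi(\cD-\lambda)\Pi\cB g_\eps$ in \eqref{eq:step1} by $\Pi\cB(g*g_\eps)$. Since $\norm{g*g_\eps-g}_{C^0}\le\eps\norm g_{C^1}$, Lemma~\ref{lem:beam} now gives
\[
\norm{h_w-e^{-i\varphi}\cB g}=\cO(\lambda^{-1/14}).
\]

We also have $[\cB g]_{k_0}=\cO(1)$ by Lemma~\ref{lem:beam}, and $[h_w]_{k_0}=\cO(1)$ by Lemma~\ref{lem:CR} and \eqref{eq:unit}. So \eqref{eq:embed2} gives
\[
\lambda^{-n/2}\sup_X|h_w-e^{-i\varphi}\cB g|=\cO(\lambda^{-1/56}).
\]
The sum defining $\cB g(z)$ has $O(T)$ terms. By \eqref{eq:Wbound}, those with $|u|>\lambda^{-1/4}$ carry a factor $\exp(-\lambda^{1/2}/(8\Lambda^2))$ and can be dropped. In the others $\zeta(u)=1$.
\end{proof}

\subsection{Smoothing a sharp window}\label{sec:tauber}

With $N$ as in Proposition~\ref{prop:long}, we now fix
\[
c=\frac1{56(3N+5)} .
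\]
Let $s_1,s_2$ be the endpoints of $I$. For $T\ge r_0$ define $\chi_T$ by $\check\chi_T(t)=\beta(t/T)\check{\mathbf 1}_I(t)$. Then $\chi_T(s)=\int\mathbf 1_I(s-\sigma/T)\,k(\sigma)\,d\sigma$ for a fixed Schwartz function $k$ of integral one. Therefore
\[
|\mathbf 1_I(s)-\chi_T(s)|\le\sum_{i=1,2}\eta(T(s-s_i)),\qquad\eta(s)=\int_{|\sigma|\ge|s|}|k(\sigma)|\,d\sigma .
\]
The function $\eta$ is positive, rapidly decreasing and monotone in $|s|$.

Choose a Schwartz function $\psi\ge\eta$ with $\supp\check\psi\subset[-1,1]$. For example, take a Schwartz function $\psi_0\ge\mathbf 1_{[0,1]}$ with this Fourier support, and let $\psi=\sum_{l\in\Z}(\sup_{[l,l+1]}\eta)\,\psi_0(\cdot-l)$. Put $\psi_T(s)=\sum_i\psi(T(s-s_i))$. Then
\begin{equation}\label{eq:majorant}
|\mathbf 1_I-\chi_T|\le\psi_{T'}\quad\text{for }r_0\le T'\le T,\qquad\qquad|\check\psi_T|\le\frac CT\,\mathbf 1_{[-T,T]} .
\end{equation}
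For $\chi=\chi_T$ and $\chi=\psi_T$ we have $\norm{\check\chi}_{C^j}\le C_j\lambda^{(j+1)c}$. By the choice of $c$, for these two functions
\begin{equation}\label{eq:small}
\text{the error in Proposition~\ref{prop:long} is }O(\lambda^{-4c})\text{ whenever }\Lambda_p(T)\le\lambda^{2c}.
\end{equation}

\subsection{Proof of Theorems~\ref{th:scaling} and~\ref{th:periodic}}

Apply Proposition~\ref{prop:long} at $z=\kappa_p(\theta/\lambda,u/\sqrt\lambda)$. For Theorem~\ref{th:scaling}, take $T=T_\lambda^*(p)$. Any passage other than $(\theta/\lambda,u/\sqrt\lambda)$ has $|t|\ge r_0$ and $\dist(G^tp,p)\le C\lambda^{-1/4}$, so it has $|t|>T$. In this case we define the model kernel by
\[
\cK_{\chi,\lambda}=\check\chi(0)\,\Pi_1^{\mathbf H}.
\]

For Theorem~\ref{th:periodic}, take $T=T_\lambda(p)$. We have $\kappa_p(t+L,u)=\kappa_p(t,\sU u)$. By the tubular neighborhood theorem, the passages are exactly the pairs $(kL+\theta/\lambda,\sU^{-k}u/\sqrt\lambda)$ with $k\in\Z$. The operators $W_t$ form the unitary propagator of \eqref{eq:schrodinger}, and the substitution $f(t,u)\mapsto f(t+L,\sU^{-1}u)$ preserves that equation. Hence $W_{kL}(\sU^{-k}u,v)$ is the kernel of $\cM^k$. In this case we define
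\begin{equation}\label{eq:poissonsum}
\cK_{\chi,\lambda}(x,y)=\frac{e^{i(\theta-\varphi)}}LN_{\chi,\lambda}(\cM)(u,v)=e^{i(\theta-\varphi)}\sum_{k\in\Z}\check\chi(kL)e^{ikL\lambda}\cM^k(u,v).
\end{equation}
The second equality holds for Schwartz $\chi$, by Poisson summation and the spectral theorem.

We treat both cases together. Let $\chi$ be $\chi_T$ or $\psi_T$. Removing the shift $\theta/\lambda$ from the time argument of $\check\chi$ and $W$ costs $O(\lambda^{4c-1})$. So \eqref{eq:small} gives
\begin{equation}\label{eq:C0}
\norm{K_{\chi,\lambda}-\cK_{\chi,\lambda}}_{0,\rho}=O(\lambda^{-4c}).
\end{equation}
Derivatives in $x$ or $y$ are bounded combinations of the operators $\lambda^{-l/2}Y_1\cdots Y_l$. By \eqref{eq:unit} and \eqref{eq:Wbound}, both kernels are thus $O(\lambda^{2c})$ in every norm $\norm\cdot_{j,\rho}$. Interpolating between $C^0$ and $C^{2j}$, we find
\begin{equation}\label{eq:Cj}
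\norm{K_{\chi,\lambda}-\cK_{\chi,\lambda}}_{j,\rho}=O(\lambda^{-c})\qquad\text{for every }j .
\end{equation}

Each of $K_{\chi,\lambda}$ and $\cK_{\chi,\lambda}$ is the integral of $\chi$ against a measure whose values are positive semidefinite kernels. If $|\chi|\le\psi_T$, the Cauchy--Schwarz inequality gives
\[
|\partial_x^\gamma\partial_y^{\gamma'}K_{\chi,\lambda}(x,y)|^2\le(\partial_x^\gamma\partial_y^\gamma K_{\psi_T,\lambda})(x,x)\;(\partial_x^{\gamma'}\partial_y^{\gamma'}K_{\psi_T,\lambda})(y,y),
\]
and likewise for $\cK$. We apply this to $\chi=\mathbf 1_I-\chi_T$ and use \eqref{eq:Cj} for $\chi_T$ and $\psi_T$. The result is
\begin{equation}\label{eq:tauber}
\norm{K_{I,\lambda}-\cK_{I,\lambda}}_{j,\rho}\le C\norm{\cK_{\psi_T,\lambda}}_{2j,\rho}+C\lambda^{-c}.
\end{equation}
In the first case the right side is $O(1/T)$, by \eqref{eq:majorant} and \eqref{eq:Trange}. All constants are uniform in $p$, so Theorem~\ref{th:scaling} is proved.

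In the periodic case, \eqref{eq:Wbound} and \eqref{eq:poissonsum} bound the right side of \eqref{eq:tauber} by
\[
\frac CT\sum_{|k|\le T/L}\norm{S^k}^{-1/2}.
\]
Under the hypothesis of (i), the series over all $k$ converges, and \eqref{eq:Trange} gives the claim. Under that of (ii), $C^{-1}\ang k\le\norm{S^k}\le C\ang k^{2n}$. The bound is then $O(T^{-1/2})$, and $T\ge C^{-1}\lambda^{c/(2n)}$.

For (iii), use \eqref{eq:tauber} at each $\mu\in[\lambda,\lambda+1]$ with the same time $T=T_\lambda(p)\le T_\mu(p)$. Apart from its Gaussian factors, the kernel of the positive operator $N_{\psi_T,\mu}(\cM)$ is holomorphic in $u$ and $\bar v$. By Cauchy's estimates and the Cauchy--Schwarz inequality,
\[
\norm{\cK_{\psi_T,\mu}}_{2j,\rho}\le C\int_{|u|\le\rho+1}N_{\psi_T,\mu}(\cM)(u,u)\,du .
\]
Now $\int_\lambda^{\lambda+1}N_{\psi_T,\mu}(\omega)\,d\mu\le C\int\psi_T\le C/T$ for every $\omega$, so (iii) follows from the spectral theorem. In the stable case $\nu_p$ is bounded, and $T_\lambda(p)\asymp\lambda^c$. \qed

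\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
At non-periodic points apply Theorem~\ref{th:scaling}. At a periodic point, $\lambda\mapsto\cK_{I,\lambda}(0,0)$ has period $2\pi/L$. Its first Fourier coefficient is $\check{\mathbf 1}_I(L)W_L(0,0)$, which is nonzero when $|I|\notin\frac{2\pi}L\Z$. If $K_{I,\lambda}(0,0)$ had a limit, Theorem~\ref{th:periodic}(iii) would make this periodic function constant almost everywhere. This proves (i).

For (ii), let $X_k$ be the set of $p$ at which the supremum is at most $k\eps(\lambda)$ for all $\lambda\ge k$. It is closed, and by (i) it contains no periodic point. So it is nowhere dense. The periodic points form an $F_\sigma$ set with empty interior. By Baire's theorem, some non-periodic point lies in no $X_k$.
\end{proof}

\subsection{Estimates for the sum over near returns}

For $1\le T\le T_\lambda(p)$ put
\[
E_\lambda(p,T)=\frac1T\sum_{(t,u)\in\cC_\lambda(p,p),\ |t|\le T}\nu_p(t)^{-1/2}.
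\]
The passage $(0,0)$ shows that $E_\lambda(p,T)\ge1/T\ge\lambda^{-c}$. Proposition~\ref{prop:long}, together with \eqref{eq:Wbound}, \eqref{eq:majorant} and \eqref{eq:small}, therefore gives
\begin{equation}\label{eq:diag}
\lambda^{-n}\Pi_{\psi_T,\lambda}(p,p)\le CE_\lambda(p,T).
\end{equation}

\begin{Lemma}\label{lem:soft}
Let $\mu_k\to\infty$ and $p_k\to p$. If $p$ does not lie on a stable closed geodesic, then $\lim_{T\to\infty}\limsup_{k\to\infty}E_{\mu_k}(p_k,T)=0$.
\end{Lemma}

\begin{proof}
Fix $T$. The passage times for $p_k$ in $[-T,T]$ are uniformly separated, and as $k\to\infty$ they can accumulate only at times $t$ with $G^tp=p$. The upper limit is thus at most $T^{-1}\sum\nu_p(t)^{-1/2}$, the sum being over these times. If $p$ is not periodic, only $t=0$ occurs. If $p$ is periodic and not stable, the Jordan form of $S$ gives $\nu_p(lL)\ge C^{-1}\ang l$. In both cases the bound is $O(T^{-1/2})$.
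\end{proof}

The next lemma holds for every metric. It says that an orbit with a short Ehrenfest time cannot return often unless it expands exponentially.

\begin{Lemma}\label{lem:fast}
If $T_\lambda(p)\le(\log\lambda)^4$, then $E_\lambda(p,T_\lambda(p))\le C/\log\lambda$, with $C$ independent of $p$.
\end{Lemma}

\begin{proof}
Write $T=T_\lambda(p)$, $\Lambda=\lambda^c$ and $\nu=\nu_p$. If $0$ is the only passage time in $[-T,T]$, use \eqref{eq:Trange}. Otherwise let $\ell\in[r_0,T]$ be the smallest gap between two such times. There are at most $3T/\ell$ of them, so $E_\lambda(p,T)\le3/\ell$. We may therefore assume that $\ell\le\delta\log\lambda$, where $\delta>0$ is a constant that is small in terms of $c$ and the flow. Put $k_*=\lfloor T/\ell\rfloor$.

\emph{Step 1: the orbit is nearly $\ell$-periodic.} We claim that
\begin{equation}\label{eq:shadow}
\dist(G^tq,G^tp)\le C\Lambda\dist(q,p)\qquad\text{if }\dist(q,p)\le\lambda^{-1/5},\ |t|\le T .
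\end{equation}
A symplectic matrix and its inverse have the same norm. So the differential of the flow between any two points of the orbit segment has norm at most $\Lambda^2$. Let $\xi_k$ represent $G^kq$ in normal coordinates at $G^kp$. Then $\xi_{k+1}=dG^1\xi_k+O(|\xi_k|^2)$, whence
\[
|\xi_k|\le\Lambda|\xi_0|+C\Lambda^2\sum_{i<k}|\xi_i|^2,\qquad0\le k\le T .
\]
Since $T\le\Lambda$ and $\Lambda^4\lambda^{-1/5}\to0$, induction gives $|\xi_k|\le2\Lambda|\xi_0|$. Negative times are treated in the same way, and \eqref{eq:shadow} follows.

Let $t$ and $t+\ell$ be passage times, and put $q=G^tp$. Both $q$ and $G^\ell q$ are within $\lambda^{-1/4}$ of $p$. By \eqref{eq:shadow}, $\dist(G^\ell p,p)\le C\Lambda\lambda^{-1/4}\le\lambda^{-1/5}$. Now apply \eqref{eq:shadow} with $q=G^\ell p$ and sum. The points $p_k=G^{k\ell}p$ satisfy
\[
\dist(p_k,p)\le C\Lambda^2\lambda^{-1/5},\qquad|k|\le k_* .
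\]

\emph{Step 2: the linearized flow is nearly a matrix power.} In one normal chart at $p$, let $A_k$ be the matrix of $dG^\ell$ at $p_k$, and put $A=A_0$. The $C^2$ norms of $G^{\pm\ell}$ are $O(e^{C\ell})=O(\lambda^{C\delta})$. As $c<\frac1{100}$, for small $\delta$ we get $\norm{A_k^{\pm1}-A^{\pm1}}\le\lambda^{-1/6}$. We use the identity
\[
A^k-A_{k-1}\cdots A_0=\sum_{0\le i<k}A_{k-1}\cdots A_{i+1}(A-A_i)A^i
\]
and its analogue for inverses. By induction on $|k|$ they give $\norm{A^k}\le3\Lambda$ and
\[
\norm{A^k-dG_p^{k\ell}}\le C\Lambda^4\lambda^{-1/6}\le\Lambda^{-2},\qquad|k|\le k_* .
\]
Both $dG_p^{k\ell}$ and its inverse have norm $\nu(k\ell)\in[1,\Lambda]$. Consequently
\begin{equation}\label{eq:power}
\norm{A^k}\asymp\nu(k\ell)\asymp\norm{A^{-k}},\qquad|k|\le k_* .
\end{equation}

\emph{Step 3: the growth is exponential.} By the definition of $T$, $\max_{|t|\le T}\nu(t)=\Lambda-T\ge\Lambda/2$. So there is $0\le k\le k_*$ for which $\norm{A^k}$ and $\norm{A^{-k}}$ are both at least $C^{-1}\Lambda\lambda^{-C\delta}$. Let $\varrho(\cdot)$ denote the spectral radius. Put $A$, which has size $2n+1$, in triangular form by a unitary change of basis, and expand its powers into diagonal and nilpotent parts. Products with more than $2n$ nilpotent factors vanish, so
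\[
\norm{A^k}\le C(k_*\norm A)^{2n}\max(1,\varrho(A))^{k_*}.
\]
The same holds for $A^{-1}$. Here $k_*\le C(\log\lambda)^4$ and $\norm{A^{\pm1}}\le C\lambda^{C\delta}$. For small $\delta$ we conclude that $\varrho(A^{\pm1})^{k_*}\ge\Lambda^{1/2}$. By \eqref{eq:power},
\[
\nu(k\ell)\ge C^{-1}\Lambda^{|k|/(2k_*)},\qquad|k|\le k_* .
\]

Each interval $[k\ell,(k+1)\ell)$ contains at most one passage time, and $\nu$ varies over it by a factor at most $e^{C\ell}$. Hence
\[
T\,E_\lambda(p,T)\le C\sum_{k\ge0}\min\big(1,e^{C\ell}\Lambda^{-k/(4k_*)}\big)\le C\Big(1+\frac{\ell k_*}{\log\Lambda}\Big)\le\frac{CT}{\log\lambda}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:ncp}
If $M$ has no conjugate points, then $E_\lambda(p,T)\le CT^{-1/4}$ for all $p$ and all $1\le T\le T_\lambda(p)$.
\end{Lemma}

\begin{proof}
We use a classical argument of Hopf and Green \cite{Gre}. Choose a parallel orthonormal frame normal to the geodesic of $M$ determined by $p$. Let $\sJ_0,\sJ_1$ be the matrix solutions of the Jacobi equation with $(\sJ_0,\sJ_0')(0)=(0,1)$ and $(\sJ_1,\sJ_1')(0)=(1,0)$. For $t\ne0$, the matrix $\sJ_0(t)$ is invertible. By constancy of Wronskians, $\Phi=-\sJ_0^{-1}\sJ_1$ is symmetric and $\Phi'=(\sJ_0^{\mathsf T}\sJ_0)^{-1}$.

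Let $r,s>0$. If $\Phi(-r)\xi=\Phi(s)\xi$, then the Jacobi field $(\sJ_1+\sJ_0\Phi(s))\xi$ vanishes at $-r$ and at $s$, so $\xi=0$. Thus $\Phi(-r)-\Phi(s)$ is always invertible. It is positive definite for small $r$ and $s$, since $\Phi(t)\sim-1/t$, and hence it is so for all $r,s>0$. It follows that
\[
\int_{|t|\ge1}(\sJ_0^{\mathsf T}\sJ_0)^{-1}\,dt\le2\big(\Phi(-1)-\Phi(1)\big),
\]
and the right side is bounded in $p$ by compactness. As $\norm{\sJ_0(t)}\le C\nu_p(t)$, we obtain $\int_\R\nu_p(t)^{-2}dt\le C$. Passage times are separated, and $\nu_p$ varies by a bounded factor on unit intervals. H\"older's inequality now gives
\[
T\,E_\lambda(p,T)\le C\int_{-T}^T\nu_p(t)^{-1/2}\,dt\le CT^{3/4}.\qedhere
\]
\end{proof}

Use Lemma~\ref{lem:fast} when $T_\lambda(p)\le(\log\lambda)^4$ and Lemma~\ref{lem:ncp} otherwise. In the absence of conjugate points, we obtain
\begin{equation}\label{eq:log}
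\sup_{p\in X}E_\lambda(p,T_\lambda(p))\le C/\log\lambda .
\end{equation}

\subsection{Proof of Theorem~\ref{th:global}}

Let $T=T_\lambda(w)$. Proposition~\ref{prop:long} with $p=w$, $(\varphi,v)=0$ and $\chi=\chi_T$ shows that
\[
R_{I,\lambda}(z,w)=\lambda^{-n}\Pi_{\mathbf 1_I-\chi_T,\lambda}(z,w)+O(\lambda^{-4c}).
\]
By \eqref{eq:majorant} and the Cauchy--Schwarz inequality, for any $T',T''\in[1,T]$,
\begin{equation}\label{eq:CS}
|R_{I,\lambda}(z,w)|\le\lambda^{-n}\,\Pi_{\psi_{T'},\lambda}(z,z)^{1/2}\,\Pi_{\psi_{T''},\lambda}(w,w)^{1/2}+C\lambda^{-4c}.
\end{equation}
Suppose that $T_\lambda(z)\le T_\lambda(w)$. Then \eqref{eq:diag} gives, for every metric,
\begin{equation}\label{eq:general}
|R_{I,\lambda}(z,w)|\le C\,E_\lambda(z)^{1/2}E_\lambda(w)^{1/2},\qquad E_\lambda(p):=\inf_{1\le T'\le T_\lambda(p)}E_\lambda(p,T').
\end{equation}
Part (ii) follows from \eqref{eq:log}. If there is no stable closed geodesic, then $\sup_pE_\lambda(p)\to0$ by Lemma~\ref{lem:soft} and the compactness of $X$. This proves one direction of (i).

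Conversely, let $p$ lie on a stable closed geodesic. Let $\varsigma$ be the spectral measure of $\cM$ for the vector $W_0(\cdot,0)$. Its Fourier coefficients $\cM^k(0,0)$ have modulus $\pi^{-n}|\det\sP_{kL}|^{-1/2}$, which is bounded below. By Wiener's theorem, $\varsigma$ has an atom $\omega_0$. Let $\lambda\to\infty$ through the solutions of $e^{-i\lambda L}=\omega_0$. Take $T_1=\frac12\lambda^{2c}$, so that $\Lambda_p(T_1)\le\lambda^{2c}$, and take $\chi(s)=\psi(T_1s)$. The proof of \eqref{eq:C0} applies to this $\chi$ and gives
\[
\lambda^{-n}\Pi_{\chi,\lambda}(p,p)=\frac1L\int N_{\chi,\lambda}\,d\varsigma+o(1)\ge\frac{\psi(0)\,\varsigma(\{\omega_0\})}L+o(1).
\]
Put $\delta=\lambda^{-3c/2}$. By \eqref{eq:unit} and the rapid decay of $\psi$, the eigenvalues with $|\lambda_j-\lambda|>\delta$ contribute $o(1)$. Along our sequence we thus have
\begin{equation}\label{eq:lower}
\liminf\lambda^{-n}\Pi_{[-\delta,\delta],\lambda}(p,p)>0 .
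\end{equation}
For $I=[-\delta,\delta]$ and $z=w=p$, the sum in Theorem~\ref{th:global} is $O(\delta T_\lambda(p))=O(\lambda^{-c/2})$. Hence $R(\lambda)\not\to0$, which completes (i).

For (iii), apply \eqref{eq:CS} at each $\mu\in[\lambda,\lambda+1]$ with $T'=T''=T_\lambda(w)$. By \eqref{eq:unit}, for every $z\in X$,
\[
\int_\lambda^{\lambda+1}\Pi_{\psi_{T'},\mu}(z,z)\,d\mu=\sum_j|e_j(z)|^2\int_\lambda^{\lambda+1}\psi_{T'}(\lambda_j-\mu)\,d\mu\le\frac{C\lambda^n}{T'} .
\]
The Cauchy--Schwarz inequality in $\mu$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{th:tempered}}

Take $\cD=V\sqrt\Delta\,V^*$ and $e_j=V\phi_j$, so that $e^{-\tau\lambda_j}\phi_j^\CC=\cA e_j$. Let $h$ be a unit vector in the span of the $e_j$ with $\lambda_j\in\lambda+I$, and set $f=\lambda^{n/4}\cA h-ah$.

The Toeplitz operator $\cA\ang\cD^{n/4}-\Pi a\Pi$ has order $-1$, and $\lambda^{n/4}\ang\cD^{-n/4}h=h+O(\lambda^{c-1})$ in $L^2$. By \eqref{eq:kohn} and \eqref{eq:elliptic}, $\norm{(1-\Pi)(ah)}\le C\norm h_{-1/2}\le C\lambda^{-1/2}$. These facts give $\norm f=O(\lambda^{-1/2})$. Since $[\cD,\cA]$ has order $-n/4$, Lemma~\ref{lem:CR} applied to $h$ and to $\lambda^{n/4}\cA h$ gives $[f]_k=O(\lambda^c)$ for every $k$. By \eqref{eq:embed2} and duality,
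\[
\Big(\sum_{\lambda_j\in\lambda+I}\big|\lambda^{n/4}\cA e_j(z)-a(z)e_j(z)\big|^2\Big)^{1/2}\le C\lambda^{n/2-1/8+c}.
\]
If an operator $\lambda^{-l/2}Y_1\cdots Y_l$ is applied to each term, the same argument gives the bound $C\lambda^{n/2+c}$. Also $\sum_{\lambda_j\in\lambda+I}|e_j(z)|^2\le C\lambda^{n+c}$ by \eqref{eq:unit}, with the same bound after such an operator is applied.

By the Cauchy--Schwarz inequality, the difference of the two kernels in the theorem is $O(\lambda^{-1/10})$ uniformly. After rescaling it is $O(\lambda^{2c})$ in every norm $\norm\cdot_{2j,\rho}$. Interpolation gives $O(\lambda^{c-1/20})=O(\lambda^{-1/25})$ in $\norm\cdot_{j,\rho}$. This is smaller than all the remainder bounds in Theorems~\ref{th:scaling}, \ref{th:periodic} and~\ref{th:global}, so those theorems transfer, and with them the proof of Corollary~\ref{cor:optimal}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:husimi}]
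The function $\psi$ is bounded below on $[-1,1]$. So \eqref{eq:diag}, with $I=\{0\}$, gives
\[
\lambda^{-n}\Pi_{[-\delta,\delta],\lambda}(p,p)\le CE_\lambda(p,T)\qquad\text{for }\delta\le1/T .
\]
Part (i) follows from Lemma~\ref{lem:soft}, compactness and \eqref{eq:lower}. For the Laplacian, $\norm{\cA e_j}\asymp\lambda_j^{-n/4}$ by ellipticity. Theorem~\ref{th:tempered} then gives
\[
\mathcal H_j(p)\le C\lambda_j^{n/2}P_{\{0\},\lambda_j}(p,p)\le C\lambda_j^nE_{\lambda_j}(p),
\]
with $E_\lambda(p)$ as in \eqref{eq:general}. Parts (ii) and (iii) follow from Lemma~\ref{lem:soft} and \eqref{eq:log}.
\end{proof}

\end{document}
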